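\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\MA}[1]{(dd^c #1)^n}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Integrability conditions and the range of the complex Monge-Amp\`ere operator}
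\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedford asked whether the Monge-Amp\`ere measures of locally bounded plurisubharmonic functions are characterized by a uniform integrability condition, as they are in one variable. We show that the answer is negative in every dimension $n\geq2$, for a notion of integrability condition which allows arbitrary Borel test functions. We also determine the absolutely continuous measures that satisfy all the integrability bounds which hold on this range.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Throughout, $\Om$ denotes a bounded domain of $\C^n$, $B_r$ is the open ball of center $0$ and radius $r$, and $dd^c=\frac{i}{\pi}\partial\bar\partial$. After an affine change of variables we may and do assume that $B_1\subset\Om$.

Bedford and Taylor \cite{BT76,BT82} attached to each locally bounded plurisubharmonic function $u$ a positive Radon measure $\MA{u}$. We are concerned with the measures that arise in this way. Let $\M$ be the set of positive Radon measures with compact support in $\Om$, and put
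$$\B=\{\mu\in\M:\ \mu\leq\MA{u}\text{ for some }u\in\PSH(\Om)\cap L^\infty(\Om)\}.$$
Let $\B^0\subset\B$ be the set of measures for which $u$ can also be chosen continuous. By Ko\l odziej's subsolution theorem \cite{Kol95}, the elements of $\B$ are exactly the compactly supported Monge-Amp\`ere measures of bounded plurisubharmonic functions (see Remark \ref{rmk:range}).

When $n=1$, a measure $\mu\in\M$ has a bounded potential if and only if the functions $\log|z-a|$, $a\in\Om$, are bounded in $L^1(\mu)$. The potential is continuous if and only if they are uniformly integrable.

In higher dimension, the range of the operator on the finite energy classes has a similar description. Cegrell \cite{Ceg98} proved that, on a hyperconvex domain, $\mu$ is the Monge-Amp\`ere measure of a function of finite $p$-energy ($p\geq1$) if and only if the functions of $p$-energy at most $1$ are bounded in $L^p(\mu)$. For bounded functions the known integrability conditions work in one direction only. B\l ocki's inequality \cite{Blo93} gives the necessary condition
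$$\int_\Om|v|^n\,d\mu\leq C\int_\Om\MA{v}$$
for all bounded plurisubharmonic $v$ with zero boundary values. Ko\l odziej \cite{Kol98} proved that it is sufficient to have $\mu(E)\leq F(\capa(E))$ for all Borel sets $E$, provided that $F(t)/t$ tends to $0$ fast enough as $t\to0$. Weaker domination by capacity allows unbounded solutions \cite{BGZ08}. On compact K\"ahler manifolds, a necessary and sufficient condition for boundedness is announced in the preprint \cite{Pre23}, which we do not use. The following question is due to Bedford \cite[p.~70]{Bed93} and appears in the list of open problems of Dinew, Guedj and Zeriahi \cite[Section 2.3]{DGZ16}.

\begin{question}\label{question}
Can the Monge-Amp\`ere measures of locally bounded plurisubharmonic functions be characterized by a uniform integrability condition?
\end{question}

Particular candidates are known to fail, for example $\PSH(\Om)\subset L^1_{\rm loc}(\mu)$ (see \cite{DGZ16}). The question does not specify the form of the condition, so a negative answer has to cover all test functions and all the usual ways of measuring their size. We use the following definition. The \emph{setwise topology} of $\M$ is the weakest topology in which $\mu\mapsto\mu(E)$ is continuous for every Borel set $E$.

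\begin{definition}\label{def:gauge}
A gauge is a map $\Phi:\M\to[0,\infty]$ such that
\begin{itemize}
\item[(G1)] $\Phi(\mu)\leq\Phi(\nu)$ whenever $\mu\leq\nu$;
\item[(G2)] $\Phi(\mu+\nu)\leq C(\Phi(\mu)+\Phi(\nu))$ for some constant $C$ and all $\mu,\nu$;
\item[(G3)] $\Phi$ is lower semicontinuous in the setwise topology.
\end{itemize}
An integrability condition is a condition of the form $\lim_{m\to\infty}\Phi_m(\mu)=0$, where the $\Phi_m$ are gauges with a common constant $C$.
\end{definition}

Let $\mathcal G$ be any family of nonnegative Borel functions, and let $0<p,q<\infty$. Then
$$\sup_{g\in\mathcal G}\int g\,d\mu,\qquad
\sup_{g\in\mathcal G}\int_0^\infty t^{q-1}\mu(\{g>t\})^{q/p}dt,\qquad
\sup_{a}\int_0^1\mu(B(a,r))^{1/n}\frac{dr}{r}$$
are gauges. Indeed, by means of simple functions and lower Riemann sums, each of them is a supremum of continuous functions of finitely many values $\mu(E)$. The least constant $A$ such that $\mu\leq A\,F(\capa)$ is a gauge too. If $\Phi$ is a gauge, then $\Phi(\mu)<\infty$ is an integrability condition, with $\Phi_m=\Phi/m$. So the definition covers boundedness of $\mathcal G$ in Lebesgue and Lorentz spaces, bounds on Orlicz integrals and on Wolff potentials, domination by capacity, and the conditions of Cegrell and B\l ocki above. It also covers uniform integrability in the literal sense, with $\Phi_m(\mu)=\sup_{g\in\mathcal G}\int_{\{g>m\}}g\,d\mu$.

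Our main theorem says that a single measure defeats all these conditions.

\begin{theorem}\label{main}
Let $n\geq2$, and let $\nu_0\in\M$ be the absolutely continuous measure
$$\nu_0=\one_{\{0<|z|<e^{-8}\}}\MA{\varphi},\qquad\varphi(z)=-\log\log\log\frac1{|z|}.$$
Then $\nu_0$ satisfies every integrability condition which holds on $\B^0$. However, there is no neighborhood of $0$ on which $\nu_0\leq\MA{u}$ with $u$ bounded and plurisubharmonic.
\end{theorem}

\begin{corollary}\label{cormain}
If $n\geq2$, no family of integrability conditions characterizes, within $\M$, the Monge-Amp\`ere measures of locally bounded plurisubharmonic functions. The same is true for bounded functions and for continuous functions.
\end{corollary}

We can also say exactly what gauges do characterize. For $0\leq g\in C_c(\Om)$ and $\mu\in\M$, put
\begin{gather*}
\capa(g)=\sup\Big\{\int g\,\MA{u}:\ u\in\PSH(\Om),\ -1\leq u\leq0\Big\},\\
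\|\mu\|_*=\sup\Big\{\int g\,d\mu:\ 0\leq g\in C_c(\Om),\ \capa(g)\leq1\Big\}.
\end{gather*}
Then $\|\cdot\|_*$ is a countably subadditive gauge, and
\begin{equation}\label{eq:osc}
\mu\leq\MA{u}\quad\Longrightarrow\quad\|\mu\|_*\leq\big(\sup_\Om u-\inf_\Om u\big)^n.
\end{equation}

\begin{theorem}\label{envelope}
For an absolutely continuous measure $\nu\in\M$, the following are equivalent:
\begin{itemize}
\item[(i)] every gauge which is finite on $\B^0$ is finite at $\nu$;
\item[(ii)] every gauge which is finite on $\B$ is finite at $\nu$;
\item[(iii)] $\|\nu\|_*<\infty$.
\end{itemize}
\end{theorem}

This explains the role of the dimension. Suppose that $\nu\leq\sum_j\MA{u_j}$. Adding the potentials gives a bounded subsolution when $\sum\|u_j\|_\infty<\infty$, whereas (iii) already holds when $\sum\|u_j\|_\infty^n<\infty$.

If the test functions are plurisubharmonic, the negative answer does not depend on Definition \ref{def:gauge}.

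\begin{theorem}\label{twins}
Let $n\geq2$ and $0<\eps\leq1$. There are measures $\mu\in\B^0$ and $\mu'\in\M\setminus\B$ such that $\mu\leq\mu'$ and
$$\mu'(\{v<-(1+\eps)s\})\leq(1+\eps)\,\mu(\{v<-s\})$$
for every negative plurisubharmonic function $v$ on $\Om$ and every $s>0$.
\end{theorem}

Thus $\int\chi(-v)\,d\mu\leq\int\chi(-v)\,d\mu'\leq(1+\eps)\int\chi(-(1+\eps)v)\,d\mu$ for all such $v$ and all increasing $\chi\geq0$, although only one of the two measures has a bounded potential.

Theorems \ref{main} and \ref{envelope} rest on a convexification property of the Monge-Amp\`ere operator (Theorem \ref{the:random}). Given an average of Monge-Amp\`ere measures and finitely many Borel sets, we construct one function which puts comparable mass on each of the sets, and whose sup norm does not depend on the number of terms in the average. The construction uses the failure of continuity of the operator for $L^1$ convergence, discovered by Cegrell \cite{Ceg83} and Lelong \cite{Lel83}; see also Cegrell and Ko\l odziej \cite{CK94}. Qin \cite{Qin26} recently studied the resulting limit measures when no common bound is imposed on the functions. Here the common bound is the essential point. The Gaussian averaging that we use is borrowed from the theory of random zeros \cite{EK95,SZ99}.

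Section \ref{sec:pre} collects standard facts. The random construction is carried out in Section \ref{sec:random}, and Section \ref{sec:approx} turns it into an approximation theorem for measures. Section \ref{sec:sub} contains an estimate for sublevel sets which is needed for Theorem \ref{twins}. The results stated above are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:pre}
We use the following facts about locally bounded plurisubharmonic functions without further comment (see \cite{BT76,BT82,Kli91}): the comparison principle, the inequality $\MA{(u+v)}\geq\MA{u}+\MA{v}$, and the weak continuity of $\MA{u}$ along decreasing or uniformly convergent sequences. We also need the Chern-Levine-Nirenberg inequality in the form
\begin{equation}\label{eq:CLN}
\int_{B_1}\MA{w}\leq C_n\|w\|_{L^1(B_2)}\|w\|^{n-1}_{L^\infty(B_2)}.
\end{equation}

\subsection{Extension and approximation}
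\begin{lemma}\label{lem:ext}
Let $u\in\PSH(B_2)$ with $|u|\leq1$. There is $\tilde u\in\PSH(\C^n)$ such that $\tilde u=u$ on $B_1$, $|\tilde u|\leq1+4\log^+|z|$, and $\tilde u=4\log|z|-1$ for $|z|\geq e^{1/2}$. If $u$ is continuous, so is $\tilde u$.
\end{lemma}
\begin{proof}
Take $\max\{u,4\log|z|-1\}$ on $B_2$ and $4\log|z|-1$ elsewhere, and note that $e^{1/2}<2$.
\end{proof}

\begin{remark}\label{rmk:range}
Let $\mu\in\M$ and $\mu\leq\MA{u}$ with $u$ locally bounded. Cover the support of $\mu$ by finitely many small balls and apply Lemma \ref{lem:ext} after rescaling. This gives $\mu\leq\sum_l\MA{\tilde u_l}$, where each $\tilde u_l$ is locally bounded on $\C^n$, is continuous if $u$ is, and satisfies $\MA{\tilde u_l}\in\M$. Ko\l odziej's theorem \cite{Kol95} states that, on a ball, the Dirichlet problem with continuous boundary data has a bounded solution if it has a bounded subsolution. Applied to $\sum_l\tilde u_l$ on a large ball, it shows that $\mu$ is the Monge-Amp\`ere measure of a bounded plurisubharmonic function on $\Om$.
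\end{remark}

Let $\A_r$ be the set of functions $u=\frac1k\log|F|$ such that $k$ is a positive integer, $F$ is a holomorphic map from a neighborhood of $\overline{B_r}$ into some $\C^q$, and $-1\leq u\leq0$ on $\overline{B_r}$. Here $|F|$ is the Euclidean norm, so $u$ is smooth near $\overline{B_r}$.

\begin{lemma}\label{lem:brem}
If $B_5\subset\Om$ and $0\leq g\in C_c(B_4)$, then $\capa(g)\leq\sup_{u\in\A_4}\int g\,\MA{u}$.
\end{lemma}
\begin{proof}
Let $u\in\PSH(\Om)$ with $-1\leq u\leq0$. By regularizing $u$ and then replacing it with $(1-2\delta)u-\delta$, we may assume that $u$ is continuous and plurisubharmonic on $B_{9/2}$, with values in $[-1+\delta,-\delta]$. By Bremermann's theorem \cite{Bre56} (see also \cite{Sib75}), $u$ is a uniform limit on $\overline{B_4}$ of functions $\max_{l\leq q}c_l\log|f_l|$, where $c_l>0$ and the $f_l$ are holomorphic on $B_{9/2}$. After a small perturbation we have $c_l=p_l/k$ with positive integers $p_l$ and $k$, where $k$ is as large as we wish. For $F=(f_1^{p_1},\dots,f_q^{p_q})$, the function $\frac1k\log|F|$ differs from this maximum by at most $(\log q)/(2k)$. Hence $u$ is a uniform limit on $\overline{B_4}$ of elements of $\A_4$, and the lemma follows.
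\end{proof}

\subsection{Radial measures}
If $\chi$ is a convex increasing function of class $C^1$, then the Monge-Amp\`ere measure of $\chi(\log|z|)$ is invariant under the unitary group, and
\begin{equation}\label{eq:radial}
\int_{\{r<|z|<r'\}}\MA{\chi(\log|z|)}=\chi'(\log r')^n-\chi'(\log r)^n.
\end{equation}
The next lemma is a well-known consequence of this formula.

\begin{lemma}\label{lem:radial}
Let $\sigma\in\M$ be absolutely continuous and invariant under the unitary group. If $\int_0^1\sigma(B_r)^{1/n}\frac{dr}{r}=\infty$, then there is no neighborhood of $0$ on which $\sigma\leq\MA{u}$ with $u$ bounded and plurisubharmonic.
\end{lemma}
\begin{proof}
Put $\chi(t)=-\int_t^0\sigma(B_{e^x})^{1/n}dx$ and $\psi=\chi(\log|z|)$. By \eqref{eq:radial}, $\MA{\psi}=\sigma$ away from $0$. As $t\to-\infty$, we have $\chi(t)\to-\infty$ and $\chi(t)/t\to0$.

Suppose that such a function $u$ exists near $\overline{B_\rho}$, where $\rho<1$. We may assume that $u\leq\chi(\log\rho)$. For $\delta>0$, the inequality $u+\delta\log|z|\leq\psi$ holds on $\partial B_\rho$, and on $\partial B_r$ for all small $r$. By the comparison principle it holds on $B_\rho\setminus\{0\}$. Letting $\delta\to0$ gives $u\leq\psi$ there, which is impossible since $u$ is bounded.
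\end{proof}

\section{Random sums of plurisubharmonic functions}\label{sec:random}
This section is devoted to the following theorem. Its point is that the bound on $W$ does not depend on $M$.

\begin{theorem}\label{the:random}
Let $u_1,\dots,u_M\in\A_3$, let $E_1,\dots,E_p\subset B_1$ be Borel sets, and let $\eps>0$. There is a smooth plurisubharmonic function $W$ on $B_2$ such that $|W|\leq4n+4$ and
\begin{equation}\label{eq:mass}
6\int_{E_s}\MA{W}\geq\frac1M\sum_{i=1}^M\int_{E_s}\MA{u_i}-\eps,\qquad s=1,\dots,p.
\end{equation}
\end{theorem}

We first study a single summand. Let $u=\frac1k\log|F|\in\A_3$, with $F=(f_1,\dots,f_q)$. Let $a=(a_1,\dots,a_q)$ be a standard Gaussian vector, that is, the $a_l$ are independent with density $\pi^{-1}e^{-|\zeta|^2}$ on $\C$. Write $a\cdot F=\sum a_lf_l$. For a positive integer $N$, define
\begin{equation}\label{eq:w}
w=\frac1{2kN}\log\big(|a\cdot F|^2+|F|^{2N+2}\big).
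\end{equation}
This is a smooth plurisubharmonic function on $B_3$. Put $X=a\cdot F/|F|$ and $R=(|X|^2+|F|^{2N})^{1/2}$. For each fixed $z$, the variable $X(z)$ is a standard complex Gaussian. Since $e^{-k}\leq|F|\leq1$, we have
\begin{equation}\label{eq:R}
w=\frac uN+\frac{\log R}{kN},\qquad\max\{|X|,e^{-kN}\}\leq R\leq|X|+1.
\end{equation}

\begin{lemma}\label{lem:mean}
At every point of $B_3$, we have $\E[\MA{w}]\geq\frac1{6N}\MA{u}$.
\end{lemma}
\begin{proof}
Fix $z\in B_3$; all forms below are evaluated at $z$. The law of $a$ is unitarily invariant, so we may assume that $F(z)=(|F(z)|,0,\dots,0)$. Almost surely $a_1\neq0$, and then $P=\log|a\cdot F|^2$ is pluriharmonic near $z$. Put
$$Q=2k(N+1)u,\qquad\alpha=\partial(P-Q),\qquad b=|F(z)|^{2N}\in(0,1],\qquad\theta=\frac{b}{|a_1|^2+b}.$$
Then $2kNw=\log(e^P+e^Q)$, and $\theta$ is the value of $e^Q/(e^P+e^Q)$ at $z$. Differentiating twice, we find
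$$dd^cw=\frac{N+1}{N}\,\theta\,dd^cu+\frac{\theta(1-\theta)}{2kN}\,\frac i\pi\,\alpha\wedge\bar\alpha.$$
Both terms are semipositive. Hence
\begin{equation}\label{eq:lower}
\MA{w}\geq\frac{n\theta^n(1-\theta)}{2kN}\,\frac i\pi\,\alpha\wedge\bar\alpha\wedge(dd^cu)^{n-1}.
\end{equation}
We have $\alpha=\beta+\xi/a_1$, where $\beta=df_1/|F|-\partial Q$ is not random and $\xi=\sum_{l\geq2}a_l\,df_l/|F|$. The form $\xi$ is independent of $a_1$ and has mean zero. Moreover,
$$\E\Big[\frac i\pi\,\xi\wedge\bar\xi\Big]=\frac{i}{\pi|F|^2}\sum_{l\geq2}df_l\wedge d\bar f_l=dd^c\log|F|^2=2k\,dd^cu.$$
So the conditional expectation of $\frac i\pi\alpha\wedge\bar\alpha$ given $a_1$ is at least $2k|a_1|^{-2}dd^cu$. By \eqref{eq:lower},
$$\E[\MA{w}]\geq\frac1N\,\E\Big[\frac{n\theta^n(1-\theta)}{|a_1|^2}\Big]\MA{u}.$$
Since $|a_1|^2$ has density $e^{-t}$ on $(0,\infty)$, the expectation on the right is
$$\int_0^\infty\frac{nb^ne^{-t}}{(t+b)^{n+1}}\,dt\geq e^{-1}\int_0^b\frac{nb^n}{(t+b)^{n+1}}\,dt=\frac{1-2^{-n}}{e}>\frac16.$$
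This proves the lemma.
\end{proof}

\begin{lemma}\label{lem:var}
The second moment of $N\int_{B_1}\MA{w}$ is bounded independently of $N$.
\end{lemma}
\begin{proof}
By \eqref{eq:R} and the inequality $|X|\leq|a|$, we have $|w|\leq2+|a|$ and $N|w|\leq1+|a|+\big|\log|X|\big|$. Then \eqref{eq:CLN} gives
$$N\int_{B_1}\MA{w}\leq C_n(2+|a|)^{n-1}\int_{B_2}\Big(1+|a|+\big|\log|X|\big|\Big)dV.$$
The right side does not depend on $N$. It has finite moments of all orders, because $|a|$ and $\log|X(z)|$ do and the law of $X(z)$ does not depend on $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:random}]
Write $u_i=\frac1{k_i}\log|F_i|$. Replacing $(k_i,F_i)$ by $(lk_i,F_i^{\otimes l})$ does not change $u_i$, and neither does adding zero components to $F_i$. So we may assume that all the $k_i$ equal $k$ and that all the $F_i$ take values in $\C^q$. Extend the sequences $(u_i)$ and $(F_i)$ periodically, with period $M$.

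Let $N$ be a large multiple of $M$, and let $a^1,\dots,a^N$ be independent standard Gaussian vectors in $\C^q$. Define $w_j$, $X_j$, $R_j$ from $F_j$ and $a^j$ as above, and put
$$W=w_1+\dots+w_N.$$
We show that each of the two required properties holds with probability tending to $1$ as $N\to\infty$.

For each $s$, we have $\int_{E_s}\MA{W}\geq\sum_j\int_{E_s}\MA{w_j}$. The last sum has independent terms. Its mean is at least $\frac1{6M}\sum_{i=1}^M\int_{E_s}\MA{u_i}$ by Lemma \ref{lem:mean}, and its variance is $O(1/N)$ by Lemma \ref{lem:var}. By Chebyshev's inequality, \eqref{eq:mass} holds with probability tending to $1$.

To bound $W$, consider the function
$$G=\prod_{j=1}^N\big(|X_j|+|X_j|^{-1}\big).$$
At each point, its factors are independent and have mean $\frac32\sqrt\pi<3$. Also $\E|a^j|^2=q$. By Fubini's theorem and Markov's inequality, with probability tending to $1$ we have
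\begin{equation}\label{eq:event}
\int_{B_3}G\,dV\leq3^N\qquad\text{and}\qquad\max_j|a^j|\leq N.
\end{equation}
Assume \eqref{eq:event}, and let $z\in B_2$. The ball $B(z,e^{-2kN})$ lies in $B_3$ and has volume $c_ne^{-4nkN}$. So it contains a point $z'$ with
$$G(z')\leq c_n^{-1}3^Ne^{4nkN}\leq e^{(4n+2)kN}.$$
Let $L$ be a common Lipschitz constant of the $M$ maps $F_i/|F_i|$ on $B_3$. Then
$$|X_j(z)-X_j(z')|\leq LNe^{-2kN}\leq e^{-kN}.$$
Both estimates hold once $N$ exceeds a threshold which does not depend on $z$. With $x_j=|X_j(z')|$, it follows from \eqref{eq:R} that $x_j/2\leq R_j(z)\leq x_j+2$. Therefore $|\log R_j(z)|\leq\log2+\log(x_j+x_j^{-1})$. Using \eqref{eq:R} again, we conclude that
$$|W(z)|\leq1+\frac{N\log2+\log G(z')}{kN}\leq4n+4.$$
Hence, for large $N$, some choice of $a^1,\dots,a^N$ gives both properties.
\end{proof}

\section{An approximation theorem for measures}\label{sec:approx}
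For a compact set $K\subset\Om$ and $A>0$, let $\B^0(K,A)$ be the set of $\mu\in\M$ such that $\mu\leq\one_K\MA{u}$ for some continuous $u\in\PSH(\Om)$ with $|u|\leq A$. We have
\begin{equation}\label{eq:cone}
\B^0(K,A)+\B^0(K,A')\subset\B^0(K,A+A'),\qquad t^n\B^0(K,A)=\B^0(K,tA)\quad(t>0).
\end{equation}
Our aim here is to show that the setwise closure of these sets is large.

\begin{theorem}\label{the:approx}
For every compact set $K\subset\Om$ there is a constant $A$ with the following property. If $\nu\in\M$ is absolutely continuous, is carried by $K$ and satisfies $\|\nu\|_*\leq1$, then $\nu$ belongs to the setwise closure of $\B^0(K,A)$.
\end{theorem}

We begin by comparing $\nu$ with averages of the kind that occur in Theorem \ref{the:random}.

\begin{lemma}\label{lem:HB}
Assume that $B_5\subset\Om$. Let $\nu\in\M$ be absolutely continuous with $\|\nu\|_*\leq1$, let $E_1,\dots,E_p\subset B_1$ be Borel sets, and let $\eps>0$. There are $u_1,\dots,u_M\in\A_3$ such that
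$$\nu(E_s)\leq\frac1M\sum_{i=1}^M\int_{E_s}\MA{u_i}+\eps,\qquad s=1,\dots,p.$$
\end{lemma}
\begin{proof}
Let $D\subset\R^p$ be the set of vectors which are, coordinate by coordinate, at most a convex combination of the vectors $\big(\int_{E_s}\MA{u}\big)_s$, $u\in\A_3$. Convex combinations can be approximated by averages with repetitions. So it is enough to show that $(\nu(E_s))_s\in\overline D$.

Otherwise, a linear form $\sum c_sy_s$ strictly separates this point from the closed convex set $\overline D$. The $c_s$ are nonnegative, because the form is bounded above on $D$. So $g=\sum c_s\one_{E_s}$ is nonnegative and
\begin{equation}\label{eq:sep}
\int g\,d\nu>\gamma:=\sup_{u\in\A_3}\int g\,\MA{u}.
\end{equation}
Let $\rho_\delta$ be a standard smoothing kernel supported in $B_\delta$, where $\delta<1$. If $u\in\A_4$ and $|y|<1$, then $u(\cdot+y)\in\A_3$. Hence
$$\int(g*\rho_\delta)\,\MA{u}=\int\rho_\delta(y)\Big(\int g\,\MA{u(\cdot+y)}\Big)dV(y)\leq\gamma.$$
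By Lemma \ref{lem:brem}, $\capa(g*\rho_\delta)\leq\gamma$, and so $\int(g*\rho_\delta)\,d\nu\leq\gamma$. As $\delta\to0$, the functions $g*\rho_\delta$ converge to $g$ boundedly and almost everywhere. Since $\nu$ is absolutely continuous, this contradicts \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:approx}]
Cover $K$ by finitely many balls $B(z_l,r)$ with $B(z_l,5r)\subset\Om$, and split $\nu$ into pieces carried by these balls. Addition is continuous in the setwise topology. By \eqref{eq:cone}, it is enough to treat each piece. The problem is invariant under complex affine changes of variables, so we may assume that $B_5\subset\Om$ and that $\nu$ is carried by $K\cap B_1$.

Let $E_1,\dots,E_p$ be a Borel partition of $K\cap B_1$, and let $\eps>0$. Lemma \ref{lem:HB} and Theorem \ref{the:random} give a smooth $W\in\PSH(B_2)$ with $|W|\leq4n+4$ and $6\int_{E_s}\MA{W}\geq\nu(E_s)-2\eps$ for all $s$. By Lemma \ref{lem:ext}, there is a continuous $u\in\PSH(\Om)$ such that $u=6^{1/n}W$ on $B_1$ and $|u|\leq A$, where $A$ depends only on $n$ and on the diameter of $\Om$ in the new coordinates. We can then choose $c_s\in[0,1]$ so that the measure
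$$\mu=\sum_sc_s\one_{E_s}\MA{u}\in\B^0(K,A)$$
satisfies $|\mu(E_s)-\nu(E_s)|\leq2\eps$ for all $s$. Both $\mu$ and $\nu$ are carried by $K\cap B_1$, and any finite family of Borel sets generates a finite partition of $K\cap B_1$. Hence every setwise neighborhood of $\nu$ meets $\B^0(K,A)$.
\end{proof}

For integrability conditions, this has the following consequence.

\begin{proposition}\label{prop:ub}
Let $(\Phi_m)$ be a sequence of gauges such that $\Phi_m(\mu)\to0$ for every $\mu\in\B^0$. Let $K\subset\Om$ be compact and $\eps>0$. There are $m_0$ and $\eta>0$ such that $\Phi_m(\nu)\leq\eps$ for all $m\geq m_0$ and all absolutely continuous $\nu\in\M$ carried by $K$ with $\|\nu\|_*\leq\eta$.
\end{proposition}
\begin{proof}
We claim that there is an integer $j$ such that $\Phi_m\leq\eps$ on $\B^0(K,2^{-j})$ for all $m\geq j$. If not, then by (G1) there are, for each $j$, an index $m_j\geq j$ and a continuous $u_j\in\PSH(\Om)$ with
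$$|u_j|\leq2^{-j},\qquad\Phi_{m_j}\big(\one_K\MA{u_j}\big)>\eps.$$
The function $u=\sum u_j$ is bounded, continuous and plurisubharmonic, and $\MA{u}\geq\MA{u_j}$. So $\mu=\one_K\MA{u}\in\B^0$ satisfies $\Phi_{m_j}(\mu)>\eps$ for every $j$. This contradiction proves the claim.

Take $m_0=j$ and $\eta=(2^{-j}/A)^n$, with $A$ as in Theorem \ref{the:approx}. By that theorem and \eqref{eq:cone}, the measure $\nu$ lies in the setwise closure of $\B^0(K,2^{-j})$. Now apply (G3).
\end{proof}

\section{Sublevel sets in small balls}\label{sec:sub}
Let $\lambda_r$ be the Lebesgue measure of $B_r$, normalized to have mass $1$. The next lemma says that a sublevel set either contains $B_r$, or loses most of its volume in $B_r$ when the level is lowered slightly. Its proof is a covering argument of John-Nirenberg type. We use H\"ormander's estimate \cite[Theorem 4.4.5]{Hor90}: if $\psi\in\PSH(B_1)$, $\psi(0)=0$ and $\psi<1$, then
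\begin{equation}\label{eq:Hor}
\int_{B_{1/2}}e^{-\psi}dV\leq C_n.
\end{equation}

\begin{lemma}\label{lem:good}
Let $v\leq0$ be plurisubharmonic on $B_1$. Let $s>0$, $0<\eps\leq1$ and $0<r\leq e^{-8}$. If $B_r\not\subset\{v<-s\}$, then
$$\lambda_r(\{v<-(1+\eps)s\})\leq C_0\,r^{\eps/2}\,\lambda_{3r}(\{v<-s\}),$$
where $C_0$ depends only on $n$.
\end{lemma}
\begin{proof}
The set $E=\{v<-s\}$ is open. For $x\in E\cap B_r$, let $d(x)\in(0,2r)$ be the distance from $x$ to $B_1\setminus E$. Then $B(x,d(x))\subset E\cap B_{3r}$. By Vitali's covering lemma, there are disjoint balls $B(x_i,d_i)$ of this form such that the balls $B(x_i,5d_i)$ cover $E\cap B_r$.

Fix one of them, say $B(x,d)$, and let $S(\rho)$ be the maximum of $v$ on $\overline{B(x,\rho)}$, for $\rho\leq1/2$. The function $S$ is convex in $\log\rho$, with $S(5d)\geq-s$ and $S(1/2)\leq0$. Since $25d<1/2$, we get
$$S(25d)-S(5d)\leq\frac{s\log5}{\log(1/(10d))}<\tau:=\frac{2s}{\log(1/(20r))}.$$
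Choose $y\in\overline{B(x,5d)}$ with $v(y)=S(5d)$. Then \eqref{eq:Hor} applies to
$$\psi(\zeta)=\big(v(y+20d\zeta)-v(y)\big)/\tau.$$
At the points where $v<-(1+\eps)s$, we have $e^{-\psi}\geq e^{\eps s/\tau}=(20r)^{-\eps/2}$. As $B(x,5d)\subset B(y,10d)$, the volume of $B(x,5d)\cap\{v<-(1+\eps)s\}$ is at most $C_n(20d)^{2n}(20r)^{\eps/2}$.

Sum this bound over $i$. The balls $B(x_i,d_i)$ are disjoint subsets of $E\cap B_{3r}$, so $\sum d_i^{2n}$ is at most a dimensional constant times the volume of $E\cap B_{3r}$. The lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{envelope}, \ref{twins} and Corollary \ref{cormain}}\label{sec:proofs}
Fix $R_0>1$ with $\Om\subset B_{R_0}$.

\subsection{Proof of Theorem \ref{main}}
Recall that $\varphi=\chi(\log|z|)$, where $\chi(t)=-\log\log(-t)$. On $(-\infty,-1)$ the function $\chi$ is convex and increasing, with $\chi'(t)=1/(|t|\log|t|)$. By \eqref{eq:radial}, $\nu_0(B_r)^{1/n}=\chi'(\log r)$ for $r\leq e^{-8}$. Since $\chi$ is unbounded at $-\infty$, Lemma \ref{lem:radial} gives the second assertion of the theorem.

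For $j\geq3$, let $\nu_j$ be the restriction of $\nu_0$ to the shell $\{-2^{j+1}<\log|z|<-2^j\}$. Then $\nu_0=\sum_{j\geq3}\nu_j$. Let $\chi_j$ be the continuous function which is constant on $(-\infty,-2^{j+1}]$, equal to $\chi$ on $[-2^{j+1},-2^j]$, and affine with slope $\chi'(-2^j)$ on $[-2^j,\infty)$. It is convex and nondecreasing. So $u_j=\chi_j(\log|z|)$ is a continuous plurisubharmonic function with $\nu_j\leq\MA{u_j}$, and
$$\sup_\Om u_j-\inf_\Om u_j\leq\frac{2^{j+1}+\log R_0}{2^j\,j\log2}\leq\frac{C_1}{j}.$$
For $J\geq3$, write $\nu_0=\nu'+\nu''$ with $\nu'=\sum_{j=3}^J\nu_j$. Then $\nu'\in\B^0$, and \eqref{eq:osc} gives
$$\|\nu''\|_*\leq C_1^n\sum_{j>J}j^{-n}.$$
This tends to $0$ as $J\to\infty$, because $n\geq2$.

Let $(\Phi_m)$ define an integrability condition which holds on $\B^0$, and let $\eps>0$. Apply Proposition \ref{prop:ub} with $K=\overline{B_{1/2}}$, and choose $J$ so that $\|\nu''\|_*\leq\eta$. By (G2),
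$$\limsup_{m\to\infty}\Phi_m(\nu_0)\leq C\limsup_{m\to\infty}\big(\Phi_m(\nu')+\Phi_m(\nu'')\big)\leq C\eps.$$
Since $\eps$ is arbitrary, $\nu_0$ satisfies the condition.\qed

\subsection{Proof of Corollary \ref{cormain}}
Suppose that a family of integrability conditions characterizes one of the three ranges. Then each condition holds for all compactly supported Monge-Amp\`ere measures of bounded continuous plurisubharmonic functions. By Remark \ref{rmk:range}, (G1) and (G2), it holds on $\B^0$. By Theorem \ref{main}, the measure $\nu_0$ satisfies all the conditions but belongs to none of the three ranges.\qed

\subsection{Proof of Theorem \ref{envelope}}
Since $\B^0\subset\B$, (i) implies (ii). The gauge $\|\cdot\|_*$ is finite on $\B$ by \eqref{eq:osc}, so (ii) implies (iii). Assume (iii), and let $\Phi$ be a gauge which is finite on $\B^0$. Proposition \ref{prop:ub}, applied to $\Phi_m=\Phi/m$ and to the support of $\nu$, shows that $\Phi(2^{-l}\nu)<\infty$ for large $l$. By (G2), $\Phi(\nu)\leq(2C)^l\Phi(2^{-l}\nu)<\infty$.\qed

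\subsection{Proof of Theorem \ref{twins}}
Put $t_j=2^j$, $r_j=e^{-t_j}$ and $m_j=(jt_j)^{-n}$. All sums below run over $j\geq j_0$, where $j_0\geq3$ is chosen so that $\sqrt n\,r_{j_0}<1/2$. Define
$$\sigma=\sum_jm_j\lambda_{r_j}.$$
We have $\sigma(B_r)\geq m_j$ for $r_j\leq r\leq r_{j-1}$. Hence $\int_0^1\sigma(B_r)^{1/n}\frac{dr}r\geq\sum_j\frac1{2j}=\infty$, and $\sigma\notin\B$ by Lemma \ref{lem:radial}. We construct two measures in $\B^0$ which together control $\sigma$ on all sublevel sets.

The first one is
$$\mu_0=C_0\sum_jm_jr_j^{\eps/2}\lambda_{3r_j}.$$
By \eqref{eq:radial}, $\lambda_\rho=\MA{h_\rho}$, where $h_\rho=|z|^2/(2\rho^2)$ on $B_\rho$ and $h_\rho=\frac12+\log(|z|/\rho)$ elsewhere. On $\Om$ we have $0\leq h_{3r_j}\leq t_j+\log R_0$. So the series $\sum_j(C_0m_jr_j^{\eps/2})^{1/n}h_{3r_j}$ converges uniformly, and $\mu_0\in\B^0$.

For the second one, put $\alpha_j=j^{-3/2}$, $\eta_j=j^{-1/2}$ and
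$$u_j=\max\Big\{\frac{\alpha_j}{t_j}\log\Big|z_1-\frac{r_j}4\Big|,\ \frac{\eta_j}{t_j}\log|z_2|,\ \dots,\ \frac{\eta_j}{t_j}\log|z_n|,\ -2\eta_j\Big\}.$$
The measure $\MA{u_j}$ is carried by the torus on which all the entries of the maximum are equal, and its mass is the product of the coefficients of the logarithms. On this torus $|z_1-r_j/4|\leq r_j^2$ and $|z_l|=r_j^2$ for $l\geq2$, so the torus lies in $B_{r_j}$. Since $n\geq2$, we get
\begin{equation}\label{eq:dust}
\int_{B_{r_j}}\MA{u_j}=\frac{\alpha_j\eta_j^{n-1}}{t_j^n}=\frac{j^{-1-n/2}}{t_j^n}\geq m_j.
\end{equation}
On $\Om$ we have $-2\eta_j\leq u_j\leq t_j^{-1}\log(R_0+1)$. Outside the set $\{|z_1-r_j/4|<r_j/8\}$ we also have $u_j\geq-2\alpha_j$. These exceptional sets are pairwise disjoint, because $r_{j+1}=r_j^2<r_j/3$. Therefore, on $\Om$,
$$\sum_{j\geq J}|u_j|\leq2\eta_J+\sum_{j\geq J}\Big(2\alpha_j+\frac{\log(R_0+1)}{t_j}\Big),$$
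which tends to $0$ as $J\to\infty$. So $\sum_ju_j$ converges uniformly, and $\mu_1=\sum_j\MA{u_j}$ belongs to $\B^0$.

Set $\mu=\mu_0+\mu_1\in\B^0$ and $\mu'=\mu+\eps\sigma\notin\B$. Let $v$ be a negative plurisubharmonic function on $\Om$, let $s>0$, and put $E=\{v<-s\}$. We use Lemma \ref{lem:good} for the indices $j$ with $B_{r_j}\not\subset E$, and \eqref{eq:dust} for the others. This gives
$$\sigma(\{v<-(1+\eps)s\})\leq\mu_0(E)+\sum_{j:\,B_{r_j}\subset E}m_j\leq\mu_0(E)+\mu_1(E)=\mu(E).$$
Hence $\mu'(\{v<-(1+\eps)s\})\leq(1+\eps)\mu(E)$, as required.\qed

\end{document}
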